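\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bp}{\bar\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathbb T}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of regularity for a compressible liquid]
{A short proof of Li's a~priori estimate\\ for a compressible liquid with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

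\begin{document}

\begin{abstract}
We give a short proof of L.~Li's a~priori bound for the free boundary Euler equations of a compressible liquid without surface tension.
One unweighted $L^2$ identity, applied only to pure time and pure tangential derivatives, closes the estimate in Sobolev spaces of integer order.
The fractional and weighted norms in Li's energy are recovered afterwards from the Cauchy invariance and a div-curl identity.
We need neither a splitting of the density nor the Hardy inequality, and we treat at once all $\gamma>1$ and all smooth initial densities obeying the Rayleigh-Taylor condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec01}

A compressible inviscid liquid filling a moving region $\Omega(t)$ has a velocity $u$ and a density $\rho$ which satisfy
\begin{align}
 &\rho(\pt u+u\cdot\nabla u)+\nabla p=0 &&\text{in }\Omega(t),\label{euler1}\\
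 &\pt\rho+\dive(\rho u)=0 &&\text{in }\Omega(t).\label{euler2}
\end{align}
After normalizing constants, the pressure is $p=\rho^\gamma-1$ with $\gamma>1$.
The free part $\Gamma(t)$ of the boundary is carried by the flow and $p$ vanishes on it, so that $\rho=1$ there.
With $n$ the exterior unit normal, the Rayleigh-Taylor condition is
\begin{equation}\label{RT}
 -\partial p/\partial n\geq\nu>0\qquad\text{on }\Gamma(t).
\end{equation}
Ebin's example \cite{E} shows why a condition of this kind is imposed.

For the incompressible version of the problem see \cite{W,CL,CS1}, and for a gas, whose density vanishes on $\Gamma(t)$, see \cite{CLS,CS2,JM}.
For a liquid, local existence is due to Lindblad \cite{L}, with later constructions in \cite{T,CHS,GLL}.
Lindblad and C.~Luo \cite{LL} derived a~priori bounds with the help of higher order wave equations for the enthalpy.
C.~Luo and J.~Zhang \cite{LZ1} used Alinhac's good unknowns to propagate four space-time derivatives of the velocity and the enthalpy.
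Recently, T.~Luo and R.~Zhang \cite{LZ2} proved Hadamard well-posedness for velocities in $H^s$, $s>3$, in Eulerian variables.
Their energies involve the curvature of $\Gamma(t)$ and can carry one more derivative of the acoustic variables.

Our subject is the theorem of Li \cite[Theorem~2.1]{Li}, which bounds the Lagrangian energy \eqref{Efun} below.
This energy contains anisotropic fractional norms and weighted norms which are not part of the norms of \cite{LZ1,LZ2}.
The proof in \cite{Li}, the only one known to us, performs five energy estimates, for $\bp^4$, $\bp^3\pt^2$, $\bp^2\pt^3$, $\bp\pt^4$, and $\pt^5$, where $\bp$ is a tangential derivative.
In the last four, a splitting of the density produces weighted terms.
The Hardy inequality converts these into fractional regularity, which is fed back into the energy estimates by duality.

We show that this loop can be avoided.
First, five time derivatives of the equations form a symmetric system whose source is controlled and whose boundary flux is zero.
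For four tangential derivatives, the good unknowns satisfy the same system.
Second, the acceleration is a gradient and is normal to the free boundary.
A div-curl estimate with the \emph{tangential} trace therefore trades time derivatives for space derivatives without any further boundary information.
Thus no mixed energy estimate is needed, and the argument closes in spaces of integer order.
Third, the remaining norms follow from the bound just obtained.
In particular, the only weighted term which requires an argument is handled at a fixed time, by integrating the identity behind the div-curl estimate against the distance to the boundary.

The individual tools are known.
The good unknowns go back to Alinhac \cite{Al}, and our tangential estimate is a version of those in \cite{GW,LZ1}.
An additional derivative of the acoustic variables is propagated in \cite{LL,GLL,LZ2}; our integer order norm is a Lagrangian analog of the norm $\mathbf H^4_1$ of \cite{LZ2}.
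The gain of half a derivative for the flow map is from \cite{CS1}.
We derive it from the Cauchy invariance as in \cite{KTV,KO} (see \cite{DK} for the compressible invariance).
The normality of the acceleration is also used in \cite{Li}, to estimate boundary terms, and weighted div-curl identities occur inside the energy estimates of \cite{CLS,Li}.
Our contribution is the reduction described in the previous paragraph.

Section~\ref{sec02} states the theorem and reduces it to Proposition~\ref{P01}.
Sections~\ref{sec03}--\ref{sec05} contain the curl, energy, and normal derivative estimates.
The fractional and weighted bounds are obtained in Section~\ref{sec06}, and Section~\ref{sec07} finishes the proof.
The div-curl inequalities are proved in Appendix~\ref{secA}.
Only the standard embedding, trace, and interpolation properties of Sobolev spaces are used without proof.

\section{Lagrangian formulation and the main result}\label{sec02}

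\subsection{The reference domain and notation}
As in \cite{Li}, let $\Omega=\TT^2\times(0,1)$, with the free boundary $\Gamma=\{x_3=1\}$ and the rigid bottom $\Gamma_0=\{x_3=0\}$.
Put $w=1-x_3$.
Repeated Latin indices run over $1,2,3$ and repeated Greek indices over $1,2$, and $F_{,k}=\partial_kF$.
For a vector field $F$, the matrix $DF$ has the entry $F^i_{,k}$ in row $i$ and column $k$.
Gradients of scalars are columns.

The norms of $H^s(\Omega)$ and $H^s(\Gamma)$ are $\|\cdot\|_s$ and $|\cdot|_s$.
A norm of $\bp^mF$ includes all derivatives of order $m$ in $(x_1,x_2)$.
At a fixed time we also use
\[
 \tn{F}_n=\sum_{j=0}^n\|\pt^jF\|_{n-j}.
\]

\subsection{Lagrangian formulation}
We fix a positive initial density $\rho_0\in C^\infty(\bar\Omega)$ such that
\begin{equation}\label{rho0}
 \rho_0=1\quad\text{and}\quad-\gamma\,\partial_3\rho_0\geq\nu>0\qquad\text{on }\Gamma.
\end{equation}
The inequality is \eqref{RT} at $t=0$.
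Let $\eta$ be the flow of $u$, and set
\[
 v=\eta_t,\qquad A=(D\eta)^{-1},\qquad J=\det D\eta,\qquad f=\rho\circ\eta=\rho_0J^{-1}.
\]
The problem \eqref{euler1}--\eqref{euler2} takes the form
\begin{equation}\label{system}
\begin{aligned}
 &\rho_0v^i_t+JA^k_i(\rho_0^\gamma J^{-\gamma})_{,k}=0\quad\text{in }\Omega,\\
 &f=1\quad\text{on }\Gamma,\qquad v^3=0\quad\text{on }\Gamma_0,\qquad(\eta,v)|_{t=0}=(x,u_0).
\end{aligned}
\end{equation}
A solution is called smooth if $\eta-x\in C^\infty([0,T_0]\times\bar\Omega)$ and $J>0$.
The Eulerian gradient, divergence, and curl become
\[
 D_\eta G=A^TDG,\qquad\dive_\eta F=\tr(A\,DF),\qquad(\curl_\eta F)^i=\epsilon_{ijk}A^l_jF^k_{,l}.
\]
For any first order derivative $\partial$ in space or time,
\begin{equation}\label{dAJ}
 \partial A=-A\,(D\partial\eta)\,A,\qquad\partial\log J=\dive_\eta\partial\eta.
\end{equation}

We work with the enthalpy $h$ and the inverse square $\sigma$ of the sound speed,
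\[
 h=\frac{\gamma}{\gamma-1}(f^{\gamma-1}-1),\qquad\sigma=\frac1{\gamma f^{\gamma-1}}.
\]
Since $\partial\log f=\sigma\,\partial h$, we get from \eqref{system} and \eqref{dAJ} that
\begin{equation}\label{vh}
 v_t+D_\eta h=0,\qquad\sigma h_t+\dive_\eta v=0,\qquad h|_\Gamma=0.
\end{equation}
Multiplied by $D\eta^T$, the first equation reads
\begin{equation}\label{Dh}
 D\eta^Tv_t+Dh=0.
\end{equation}

\subsection{Main result}
Define the weight $\rho_d$ by $\rho_d^\gamma=(1+w)^\gamma-1-\gamma w/2$.
All we use about it is $0\leq\rho_d^\gamma\leq2^\gamma w$.
The energy of \cite{Li} is
\begin{equation}\label{Efun}
\begin{split}
 E(t)&=1+\|v\|_4^2+\|v_t\|_3^2+\|J_t\|_4^2+\|\bp^3J\|_{1.5}^2+\|\bp^3\eta\|_{1.5}^2\\
 &\quad+\|\bp^3\curl_\eta v\|_{0.5}^2+\sum_{l=2}^4\|\bp^{4-l}\pt^l\eta\|_{1.5}^2\\
 &\quad+\sum_{l=2}^5\Bigl(\|\rho_d^{\gamma/2}\bp^{5-l}\pt^lD\eta\|_0^2+\|\pt^lv\|_{5-l}^2+\|\pt^lJ\|_{5-l}^2+|\pt^l\eta|_{5-l}^2\Bigr).
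\end{split}
\end{equation}

\begin{Theorem}\label{T01}
Let $\gamma>1$ and $M_0\geq1$, and let $\rho_0$ be as in \eqref{rho0}.
There are $T_*>0$ and $\MM>0$, depending only on $\gamma$, $\rho_0$, and $M_0$, such that every smooth solution of \eqref{system} on $[0,T_0]$ with $E(0)\leq M_0$ satisfies
\[
 E(t)\leq\MM\quad\text{and}\quad\rho(t,\eta(t,x))\geq\tfrac23\rho_0(x)
\]
for $0\leq t\leq\min\{T_0,T_*\}$ and $x\in\bar\Omega$.
\end{Theorem}

Li's theorem is the case $\rho_0=1+w$, in which the last inequality gives $\rho\geq1/2$.

\begin{Remark}
There is a reason to allow a general $\rho_0$.
If $\rho_0=1+w$, then \eqref{vh} gives $v^3_t=\gamma2^{\gamma-2}$ on $\Gamma_0$ at $t=0$, which is incompatible with $v^3|_{\Gamma_0}=0$ for a solution smooth up to $\{0\}\times\Gamma_0$.
We make no use of this defect, and Theorem~\ref{T01} includes the compatible profiles.
Moreover, the bottom condition enters the proof only through $\bp\eta^3=0$ and $v^3_{tt}=0$ on $\Gamma_0$.
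Hence the theorem also holds for a flat bottom with a constant vertical acceleration, where the affine profile does occur: take $\gamma=2$ and $\eta=x+t^2e_3$.
\end{Remark}

The argument is closed in the norm
\[
 X(t)=1+\tn{v}_4+\tn{v_{tt}}_3+\tn{h_t}_4.
\]

\begin{Proposition}\label{P01}
There are $\delta\in(0,1)$ and $\MM\geq1$, depending only on $\gamma$, $\rho_0$, and $M_0$, with the following property.
If a solution as in Theorem~\ref{T01} satisfies
\begin{equation}\label{boot}
 \int_0^TX(t)\,dt\leq\delta
\end{equation}
for some $T\leq\min\{1,T_0\}$, then $X+E\leq\MM$ and $\frac12\leq J\leq\frac32$ on $[0,T]$.
\end{Proposition}

To deduce the theorem, put $T_*=\delta/(2\MM)$ and let $T$ be the largest time in $[0,\min\{T_0,T_*\}]$ for which \eqref{boot} holds.
By the proposition, the integral in \eqref{boot} is at most $\delta/2$.
Hence $T=\min\{T_0,T_*\}$, and the theorem follows since $f=\rho_0/J$.

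From now on we assume \eqref{boot} and work on $[0,T]$.
Constants in $\les$ depend on $\gamma$, $\rho_0$, and $M_0$, but not on $T$ or $\delta$.
We decrease $\delta$ finitely many times in order to absorb terms, all of which are finite by smoothness.
The symbol $O_s(K)$ denotes a function whose $H^s(\Omega)$ norm is $\les K$.

\subsection{Products and lower order bounds}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{prod}
 \|\partial^\mu F\,\partial^\lambda G\|_0\les\tn{F}_2\tn{G}_2,\qquad|\mu|+|\lambda|\leq2,
\end{equation}
for space-time multi-indices.
For spatial multi-indices the right side may be replaced by $\|F\|_2\|G\|_2$.
By induction on $n\geq2$, we have $\tn{FG}_n\les\tn F_n\tn G_n$.
Similarly, a bound on $\tn F_n$ implies one on $\tn{\Phi(F)}_n$ if $F$ takes values in a fixed compact subset of an open set where $\Phi$ is smooth.
The same is true for $\|\cdot\|_n$, and interpolation with $L^2$ yields
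\begin{equation}\label{mult}
 \|FG\|_s\les\|F\|_n\|G\|_s,\qquad0\leq s\leq n,\quad n=2,3,4.
\end{equation}
For a spatial derivative $Z$ of order $m\geq1$, the Leibniz rule and the spatial form of \eqref{prod} give
\begin{align}
 Z(FG)&=F\,ZG+O_{3-m}(\|F\|_3\|G\|_2),&&m\leq3,\label{com1}\\
 Z(FG)&=F\,ZG+(ZF)\,G+O_{4-m}(\|F\|_3\|G\|_3),&&m\leq4.\label{com2}
\end{align}

At $t=0$ we have $J=1$, and $E(0)$ controls $\tn v_4$, $\tn{v_{tt}}_3$, and $\tn{J_t}_4$.
Since $h$ is a smooth function of $(\rho_0,J)$ and $h_t=-J_t/(\sigma J)$, it follows that $\tn{h}_4+X\les1$ at $t=0$.
Integrating in time and using \eqref{boot}, we obtain
\begin{equation}\label{low}
 \tn{\eta-x}_4+\tn{v_t}_3+\tn h_4\les1
\end{equation}
and $\|\eta-x\|_4+\|h-h(0)\|_4\leq\delta$.
For small $\delta$, the last inequality and \eqref{rho0} imply
\begin{equation}\label{small}
 \|D\eta-I\|_3+\|A-I\|_3\les\delta,\qquad\tfrac12\leq J\leq\tfrac32,\qquad-h_{,3}\geq\tfrac\nu2\ \text{ on }\Gamma.
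\end{equation}
In particular, $f$ and $\sigma$ lie between positive constants.
As $A$ is a smooth function of $D\eta$, while $\sigma$ and $J$ are smooth functions of $(\rho_0,h)$, we also have
\begin{equation}\label{coef}
 \tn A_3+\tn\sigma_4+\tn{J}_4+\|J^{-1}\|_4+\|\log J\|_4\les1.
\end{equation}
Finally, by \eqref{mult} and \eqref{small},
\begin{equation}\label{flat}
 \|\dive_\eta F-\dive F\|_s+\|\curl_\eta F-\curl F\|_s\les\delta\|F\|_{s+1},\qquad0\leq s\leq3.
\end{equation}
The bounds \eqref{mult} and \eqref{low}--\eqref{coef} are used below without further mention.

\section{Curl estimates}\label{sec03}

Let $\omega_0=\curl u_0$ and $Y(t)=1+\|\bp^3\eta\|_{1.5}$.
Note that $E(0)$ controls $\|\omega_0\|_3$ and $\|\bp^3\omega_0\|_{0.5}$.

\begin{Lemma}\label{Lcurl}
We have
\begin{equation}\label{cauchy}
 \curl_\eta v_t=0,\qquad\curl_\eta v=J^{-1}D\eta\,\omega_0,
\end{equation}
and
\begin{equation}\label{curleta}
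 \|\curl\bp^3\eta(t)\|_{0.5}\les1+\delta Y(t)+\int_0^tY.
\end{equation}
\end{Lemma}

\begin{proof}
The identity $Ba\times Bb=(\det B)B^{-T}(a\times b)$ with $B=D\eta^T$ shows that
\[
 DF^m\times D\eta^m=JA\curl_\eta F
\]
for every vector field $F$.
The curl of \eqref{Dh} is $Dv_t^m\times D\eta^m=0$.
Since $Dv^m\times Dv^m=0$, it integrates to the Cauchy invariance
\[
 Dv^m\times D\eta^m=\omega_0.
\]
This proves \eqref{cauchy}.
Now apply a tangential derivative $Z$ of order three to the invariance, and put $F=Z\eta$.
By \eqref{com2},
\[
 \pt(DF^m\times D\eta^m)=Z\omega_0+2\,DF^m\times Dv^m+O_1(X)=O_{0.5}(X+Y).
\]
We integrate in time, using $F(0)=0$ and \eqref{boot}.
Since $DF^m\times D\eta^m=\curl F+O_{0.5}(\delta Y)$, we obtain \eqref{curleta}.
\end{proof}

\section{Energy estimates}\label{sec04}

We first differentiate \eqref{vh} in time.

\begin{Lemma}\label{Ltime}
The functions
\[
 P_j=\pt^{j+1}v+D_\eta\pt^jh,\qquad Q_j=\sigma\pt^{j+1}h+\dive_\eta\pt^jv
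\]
are $O_{4-j}(1+\|v\|_4)$ for $1\leq j\leq4$, and $O_0(X)$ for $j=5$.
\end{Lemma}

\begin{proof}
Let $U$ stand for any entry of $Dv$, $Dh$, $h_t$, $A_t$, or $\sigma_t$.
Then
\[
 \tn U_2+\tn{U_t}_2\les1,\qquad\tn U_3\les1+\|v\|_4,\qquad\tn{U_{tt}}_2\les X.
\]
For $Dv$, $Dh$, and $h_t$, this is contained in \eqref{low} and the definition of $X$.
For $A_t=-A\,Dv\,A$ and $\sigma_t=-(\gamma-1)\sigma^2h_t$ it then follows by the product rule.

By \eqref{vh} and the Leibniz rule, the entries of $P_j$ and $Q_j$ are linear combinations of products $\pt^aU\,\pt^bU'$ with $a+b=j-1$, where $U'$ is of the same type as $U$.
If $j\leq4$, then after at most $4-j$ spatial differentiations the two factors carry at most three derivatives in total.
By \eqref{prod}, the $L^2$ norm of such a product is
\[
 \les\tn U_3\tn{U'}_2+\tn U_2\tn{U'}_3\les1+\|v\|_4.
\]
Let $j=5$.
If $a,b\geq1$, then \eqref{prod} gives the bound $\tn{U_t}_2\tn{U'_t}_2\les1$.
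If, say, $a=0$, we use $\|U\|_{L^\infty}\|\pt^4U'\|_0\les X$.
\end{proof}

For the tangential derivatives we use the good unknowns.
For $\alpha=1,2$, set
\[
 \zeta_\alpha=A\,\partial_\alpha^4\eta,\qquad
 V_\alpha=\partial_\alpha^4v-Dv\,\zeta_\alpha,\qquad
 H_\alpha=\partial_\alpha^4h-Dh\cdot\zeta_\alpha,
\]
and let $(V_0,H_0)=(\pt^5v,\pt^5h)$.
The formula for $A_t$ gives
\begin{equation}\label{AV}
 AV_\alpha=\pt\zeta_\alpha.
\end{equation}

\begin{Lemma}\label{Lgood}
Each pair $(V,H)=(V_n,H_n)$, $n=0,1,2$, satisfies $\|V\|_0+\|H\|_0\les X$ and
\begin{equation}\label{lin}
 V_t+D_\eta H=O_0(X),\qquad\sigma H_t+\dive_\eta V=O_0(X).
\end{equation}
\end{Lemma}

\begin{proof}
The bound on $V$ and $H$ is immediate, and \eqref{lin} for $n=0$ is Lemma~\ref{Ltime}.
Let $n=\alpha\in\{1,2\}$, and write $\partial=\partial_\alpha$ and $\xi=\partial^4\eta$, so that $\|\xi\|_0\les1$ and $\|\xi_t\|_0\leq X$.
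By \eqref{vh},
\[
 V=\xi_t-Dv\,A\xi,\qquad H=\partial^4h+v_t\cdot\xi.
\]
Since $\pt(Dv\,A)$ and $v_{tt}$ are bounded in $H^2$, we have
\begin{equation}\label{VtHt}
 V_t=\xi_{tt}+O_0(X),\qquad H_t=O_0(X).
\end{equation}
Applying $\partial^4$ to \eqref{Dh} and using \eqref{com2}, we get
\[
 D\eta^T\xi_{tt}+D\xi^Tv_t+D\partial^4h=O_0(1).
\]
The second and third terms add up to $DH-Dv_t^T\xi=DH+O_0(1)$.
Multiplication by $A^T$ and \eqref{VtHt} give the first equation in \eqref{lin}.

Next, \eqref{com2} applied to $A\,D\eta=I$ yields $\partial^4A=-A\,D\xi\,A+O_0(1)$.
Using \eqref{com2} once more in the first line below, and $\|Dv\,A\|_3\les X$ in the second, we find
\begin{align*}
 \partial^4\dive_\eta v&=\tr(A\,D\xi_t)-\tr(A\,D\xi\,A\,Dv)+O_0(X),\\
 \dive_\eta V&=\tr(A\,D\xi_t)-\tr(A\,Dv\,A\,D\xi)+O_0(X).
\end{align*}
The traces in the two lines agree, and $\partial^4\dive_\eta v=-\partial^4(\sigma h_t)=O_0(X)$.
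Thus $\dive_\eta V=O_0(X)$, which together with \eqref{VtHt} gives the second equation.
\end{proof}

The only energy that we differentiate is
\[
 \FF(t)=1+\sum_{n=0}^2\int_\Omega\bigl(|V_n|^2+\sigma H_n^2\bigr)+\sum_{\alpha=1}^2\int_\Gamma(-h_{,3})(\zeta^3_\alpha)^2.
\]
Its boundary term is nonnegative by \eqref{small}.

\begin{Lemma}\label{Lenergy}
We have $\FF(0)\les1$ and $\FF'\les X^2+\FF$.
\end{Lemma}

\begin{proof}
The first claim holds because $\zeta_\alpha(0)=0$ and $X(0)\les1$.
Let $(V,H)$ be one of the three pairs.
On $\Gamma_0$ we have $\bp\eta^3=0$, and hence $A^3_1=A^3_2=0$.
Therefore $(AV_0)^3=A^3_3\pt^5v^3$ and $\zeta_\alpha^3=A^3_3\partial_\alpha^4\eta^3$ vanish there.
By \eqref{AV}, we get $(AV)^3=0$ on $\Gamma_0$ in all cases.

Multiply the equations \eqref{lin} by $V$ and $H$, and note that
\[
 V\cdot D_\eta H+H\dive_\eta V=\dive(HAV)-A^k_{i,k}HV^i.
\]
Since $DA$ and $\sigma_t$ are bounded, integration over $\Omega$ gives
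\[
 \frac12\frac d{dt}\int_\Omega\bigl(|V|^2+\sigma H^2\bigr)+\int_\Gamma H(AV)^3\les X^2.
\]
For $n=0$ the boundary integral is zero, as $h=0$ on $\Gamma$.
For $n=\alpha$, the same condition gives $H=-h_{,3}\zeta^3$ on $\Gamma$, where $\zeta=\zeta_\alpha$.
By \eqref{AV},
\[
 \int_\Gamma H(AV)^3=\frac12\frac d{dt}\int_\Gamma(-h_{,3})(\zeta^3)^2+\frac12\int_\Gamma\pt h_{,3}\,(\zeta^3)^2.
\]
The last integral is $\les\FF$ in absolute value, because $\|Dh_t\|_{L^\infty}\les1$ and $-h_{,3}\geq\nu/2$.
It remains to sum over $n$.
\end{proof}

\section{Normal derivative estimates}\label{sec05}

The next lemma shows that $\FF$ controls the normal and the mixed derivatives as well.

\begin{Lemma}\label{Lnormal}
We have $X^2\les\FF$.
\end{Lemma}

\begin{proof}
By \eqref{vh} and \eqref{cauchy}, both $\dive_\eta v$ and $\curl_\eta v$ are $O_3(1)$.
Also, $\partial_\alpha^4v=V_\alpha+O_0(1)$.
Hence \eqref{flat} and \eqref{hodge1} with $s=4$ give
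\begin{equation}\label{R}
 R:=1+\|v\|_4+\delta X\les\FF^{1/2}+\delta X.
\end{equation}
In Lemma~\ref{Ltime} we may replace $A$ by $I$ at the cost of an error of size $\delta X$.
Thus
\begin{align}
 r_j:=\pt^{j+1}v+D\pt^jh&=O_{4-j}(R),&&1\leq j\leq4,\label{rj}\\
 \sigma\pt^{j+2}h+\dive\pt^{j+1}v&=O_{3-j}(R),&&1\leq j\leq3.\label{dj}
\end{align}
From \eqref{rj} we read off
\begin{equation}\label{step1}
 \|\pt^jh\|_{5-j}\les\|\pt^{j+1}v\|_{4-j}+R,\qquad1\leq j\leq4.
\end{equation}
Now let $1\leq j\leq3$ and $F=\pt^{j+1}v$.
Then $\|F\|_{3-j}\les1$, and $F^3=0$ on $\Gamma_0$.
Moreover, $F-r_j$ is the gradient of a function vanishing on $\Gamma$.
Hence $\curl F=\curl r_j$ in $\Omega$, and $F^\alpha=r_j^\alpha$ on $\Gamma$ for $\alpha=1,2$.
Using \eqref{hodge2} with the tangential trace, together with \eqref{rj}--\eqref{dj}, we obtain
\begin{equation}\label{step2}
 \|\pt^{j+1}v\|_{4-j}\les\|\pt^{j+2}h\|_{3-j}+R,\qquad1\leq j\leq3.
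\end{equation}

We start from $\|\pt^5h\|_0+\|\pt^5v\|_0\les\FF^{1/2}$ and alternate between \eqref{step1} and \eqref{step2} along the chains
\[
 \pt^5h\to\pt^4v\to\pt^3h\to\pt^2v\to\pt h,\qquad
 \pt^5v\to\pt^4h\to\pt^3v\to\pt^2h.
\]
Each entry with $l$ time derivatives is thereby $O_{5-l}(\FF^{1/2}+R)$.
These entries make up $\tn{v_{tt}}_3+\tn{h_t}_4$, while $\tn v_4=\|v\|_4+\tn{v_t}_3\les R$.
By \eqref{R} we conclude that $X\les\FF^{1/2}+\delta X$, and the last term is absorbed.
\end{proof}

Lemmas~\ref{Lenergy} and~\ref{Lnormal} give $\FF'\les\FF$ and $\FF(0)\les1$.
Since $T\leq1$, it follows that
\begin{equation}\label{closed}
 X+\sum_{\alpha=1}^2|\zeta_\alpha^3|_0\les\FF^{1/2}\les1\qquad\text{on }[0,T].
\end{equation}

\section{The improved flow map, Jacobian, and curl estimates}\label{sec06}

With \eqref{closed} established, we turn to the fractional and weighted norms, beginning with the flow map.

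\begin{Lemma}\label{Leta}
We have $\|\bp^3\eta\|_{1.5}\les1$.
\end{Lemma}

\begin{proof}
Let $F=Z\partial_\beta\eta$, where $Z$ is a tangential derivative of order two and $\beta\in\{1,2\}$.
Then $\|F\|_1\les1$, and $F^3=0$ on $\Gamma_0$.
Applying $Z$ to $\partial_\beta\log J=\tr(A\,D\partial_\beta\eta)$ and using \eqref{com1}, we get $\dive_\eta F=O_1(1)$.
Thus, by \eqref{flat},
\[
 \|\dive F\|_{0.5}\les1+\delta Y.
\]
On $\Gamma$ we write $\partial_\alpha^4\eta=\zeta_\alpha+(I-A)\partial_\alpha^4\eta$.
The trace theorem gives $|\partial_\alpha^4\eta|_0\leq|\partial_\alpha^3\eta|_1\les Y$.
Hence, by Plancherel's theorem and \eqref{closed},
\[
 |F^3|_1\les1+\sum_{\alpha=1}^2|\partial_\alpha^4\eta^3|_0\les1+\delta Y.
\]
We insert these bounds and \eqref{curleta} into \eqref{hodge2}, now with the normal trace and $s=1.5$.
The result is $Y\les1+\delta Y+\int_0^tY$.
Absorption and the Gronwall inequality finish the proof.
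\end{proof}

The next lemma concerns the acceleration and is proved at a fixed time.

\begin{Lemma}\label{Lacc}
We have $\|\bp^2v_t\|_{1.5}+|v_t|_3+\|w^{1/2}D\bp^3v_t\|_0\les1$.
\end{Lemma}

\begin{proof}
Recall that $\curl_\eta v_t=0$.
By Lemma~\ref{Ltime} with $j=1$ and \eqref{closed}, we have $\dive_\eta v_t=O_3(1)$.
Let $F=Zv_t$, where $Z$ is a tangential derivative of order $m\in\{2,3\}$.
Then $F^3=0$ on $\Gamma_0$, and \eqref{com1} gives
\begin{equation}\label{dcF}
 \|F\|_{3-m}+\|\dive_\eta F\|_{3-m}+\|\curl_\eta F\|_{3-m}\les1.
\end{equation}

First let $m=2$.
By \eqref{com2} and Lemma~\ref{Leta},
\[
 Z(\eta_{,\alpha}\cdot v_t)=\eta_{,\alpha}\cdot F+Z\eta_{,\alpha}\cdot v_t+O_2(1)=F^\alpha+O_{1.5}(1+\delta\|F\|_{1.5}).
\]
The left side equals $-Zh_{,\alpha}$ by \eqref{Dh}, so it vanishes on $\Gamma$.
Hence $|F^\alpha|_1\les1+\delta\|F\|_{1.5}$ for $\alpha=1,2$.
Now \eqref{hodge2}, \eqref{dcF}, and \eqref{flat} yield $\|F\|_{1.5}\les1+\delta\|F\|_{1.5}$.
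This bounds $\|\bp^2v_t\|_{1.5}$, and the trace theorem then bounds $|v_t|_3\les|v_t|_0+|\bp^2v_t|_1$.

Next let $m=3$.
We have just shown that $\|F\|_{0.5}\les1$.
Pointwise,
\[
 |\dive F|+|\curl F|\les|\dive_\eta F|+|\curl_\eta F|+\delta|DF|.
\]
Therefore \eqref{hodge3} and \eqref{dcF} give $\|w^{1/2}DF\|_0\les1+\delta\|w^{1/2}DF\|_0$, and we absorb the last term.
\end{proof}

The Jacobian and the vorticity now require only a product estimate.

\begin{Lemma}\label{LJ}
We have $\|\bp^3J\|_{1.5}+\|\bp^3\curl_\eta v\|_{0.5}\les1$.
\end{Lemma}

\begin{proof}
Put $\|G\|_*=\|G\|_3+\|\bp^3G\|_{0.5}$.
By \eqref{mult} and \eqref{com2}, we have $\|FG\|_*\les\|F\|_*\|G\|_*$.
This norm is $\les1$ for $D\eta$ and $v_t$ by Lemmas~\ref{Leta} and~\ref{Lacc}, and for $\omega_0$ by assumption.
It is also $\les1$ for $J$, $J^{-1}$, $\sigma$, and $D\log\rho_0$, which are bounded in $H^4$.
By \eqref{Dh} and \eqref{cauchy},
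\[
 DJ=J\bigl(D\log\rho_0+\sigma D\eta^Tv_t\bigr),\qquad\curl_\eta v=J^{-1}D\eta\,\omega_0.
\]
Hence $\|DJ\|_*+\|\curl_\eta v\|_*\les1$, which implies the claim.
\end{proof}

\section{Concluding the proof of Proposition~\ref{P01}}\label{sec07}

The bounds on $J$ and $X$ are in \eqref{small} and \eqref{closed}, so it remains to go through the terms of \eqref{Efun}.
The norms $\|v\|_4$, $\|v_t\|_3$, and $\|\pt^lv\|_{5-l}$ for $2\leq l\leq5$ are part of $X$.
Since $J_t=-\sigma Jh_t$, we have $\tn{J_t}_4\les X$, which covers $\|\pt^lJ\|_{5-l}$ for $1\leq l\leq5$.
For $3\leq l\leq5$, each term containing $\pt^l\eta$ is controlled by
\[
 \|\pt^l\eta\|_{6-l}=\|\pt^{l-1}v\|_{6-l}\leq X,
\]
by the trace theorem and the boundedness of $\rho_d$.
The three terms containing $\pt^2\eta=v_t$ are bounded by Lemma~\ref{Lacc}, because $\rho_d^\gamma\les w$.
The three remaining terms are those of Lemmas~\ref{Leta} and~\ref{LJ}.
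Thus $X+E\les1$ on $[0,T]$.
This proves Proposition~\ref{P01}, and with it Theorem~\ref{T01}.\qed

\appendix
\section{Hodge-type bounds}\label{secA}

The first two inequalities below are classical (cf.~\cite{BB,ChS}).
We include their proof, since it gives the third as well.
Let $\Lambda=(1-\partial_1^2-\partial_2^2)^{1/2}$.
By Plancherel's theorem and interpolation, $\|\Lambda^rG\|_0\les\|G\|_r$ for $r\geq0$, and
\[
 \|\Lambda^4G\|_0\les\|G\|_0+\|\partial_1^4G\|_0+\|\partial_2^4G\|_0.
\]

\begin{Lemma}\label{Lhodge}
Let $F$ be a smooth vector field on $\bar\Omega$, and let $s\geq1$.
Write $F^\tau=(F^1,F^2)$ and
\[
 K_s=\|F\|_{s-1}+\|\dive F\|_{s-1}+\|\curl F\|_{s-1}.
\]
Then
\begin{equation}\label{hodge1}
 \|F\|_s\les K_s+\|\Lambda^sF\|_0.
\end{equation}
If in addition $F^3=0$ on $\Gamma_0$, then
\begin{align}
 \|F\|_s&\les K_s+\min\bigl\{|F^\tau|_{s-0.5},\,|F^3|_{s-0.5}\bigr\},\label{hodge2}\\
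 \|w^{1/2}DF\|_0&\les\|w^{1/2}\dive F\|_0+\|w^{1/2}\curl F\|_0+\|F\|_{0.5}.\label{hodge3}
\end{align}
The constants depend only on $s$.
\end{Lemma}

\begin{proof}
The components of $\partial_3F$ are linear combinations of those of $\dive F$, $\curl F$, and $\bp F$.
Hence $\|F\|_s\les K_s+\|\bp F\|_{s-1}$.
Expand $F=\sum_{k\in\mathbb Z^2}F_k$ into tangential Fourier modes, which are orthogonal in each $H^r(\Omega)$.
Interpolation gives
\[
 |k|\,\|F_k\|_{s-1}\les\|F_k\|_s^{1-1/s}\bigl(|k|^s\|F_k\|_0\bigr)^{1/s}.
\]
By H\"older's inequality in $k$, we get $\|\bp F\|_{s-1}\les\|F\|_s^{1-1/s}\|\Lambda^sF\|_0^{1/s}$, and Young's inequality yields \eqref{hodge1}.

For the other two bounds, let $G$ be a smooth vector field with $G^3=0$ on $\Gamma_0$.
Integrating the identity
\[
 |DG|^2-|\curl G|^2-|\dive G|^2=\bigl(G^jG^i_{,j}-G^iG^j_{,j}\bigr)_{,i}
\]
over the torus at height $x_3$, we obtain
\begin{equation}\label{q}
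 \int_{\TT^2}\bigl(|DG|^2-|\curl G|^2-|\dive G|^2\bigr)=q'(x_3),\qquad q(x_3)=2\int_{\TT^2}G^\alpha G^3_{,\alpha}.
\end{equation}
Here $q(0)=0$, and by Plancherel's theorem
\[
 |q(x_3)|\les\|\Lambda^{1/2}G^\tau(\cdot,x_3)\|_{L^2(\TT^2)}\,\|\Lambda^{1/2}G^3(\cdot,x_3)\|_{L^2(\TT^2)}.
\]

Take $G=\Lambda^{s-1}F$ and integrate \eqref{q} over $(0,1)$.
This gives
\[
 \|\Lambda^sF\|_0^2\leq\|G\|_0^2+\|DG\|_0^2\les K_s^2+|F^\tau|_{s-0.5}|F^3|_{s-0.5}.
\]
The larger of the two boundary norms is $\les\|F\|_s$ by the trace theorem.
Thus \eqref{hodge1} and Young's inequality imply \eqref{hodge2}.

Finally, take $G=F$ and integrate \eqref{q} against $w$.
Since $w(1)=q(0)=0$ and $w'=-1$, the right side becomes
\[
 \int_0^1wq'=\int_0^1q\les\|\Lambda^{1/2}F\|_0^2\les\|F\|_{0.5}^2,
\]
which proves \eqref{hodge3}.
\end{proof}

\end{document}
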